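\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{\textbf{Problem}}
\newtheorem*{question}{\textbf{Question}}

\numberwithin{equation}{section}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sh}{\mathrm{Sh}}

\begin{document}
\title{$\chi$-Boundedness of Semilinear Graph Classes Is Undecidable}
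\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{chromatic number; $\chi$-boundedness; semilinear graphs; shift graphs; undecidability}
\subjclass[2020]{05C15; 03D35}

\begin{abstract}
We prove that no algorithm decides, given a graph on $\R^{12}$ defined by linear inequalities with rational coefficients, whether its finite induced subgraphs form a $\chi$-bounded class. This holds even under the promise that the class is either polynomially $\chi$-bounded or contains triangle-free graphs of arbitrarily large chromatic number. Thus the algorithm of Adenwalla, Braunfeld, Hons, Sylvester and Zamaraev for classes defined by equality patterns has no extension to semilinear or semialgebraic classes.
\end{abstract}

\maketitle

\section{Introduction}
A class of finite graphs is \emph{$\chi$-bounded} if there is a function $f$ such that $\chi(G)\leq f(\omega(G))$ for all its members $G$, where $\chi$ is the chromatic number and $\omega$ is the clique number \cite{Gya87}. It is \emph{polynomially $\chi$-bounded} if $f$ can be taken to be a polynomial. Some of the oldest results of this kind are geometric. Intersection graphs of axis-parallel rectangles are $\chi$-bounded \cite{AG60}, and so are circle graphs \cite{Gya85}. Intersection graphs of axis-parallel boxes in $\R^3$ are not \cite{Bur65}, and neither are the shift graphs of Erd\H{o}s and Hajnal \cite{EH68}.

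In all these examples a vertex is a tuple of real numbers of fixed length, and adjacency is a Boolean combination of linear inequalities. Such graphs are called \emph{semilinear}. Their extremal and Ramsey properties are much better than those of general graphs, see Basit, Chernikov, Starchenko, Tao and Tran \cite{BCSTT} and Tomon \cite{Tom}. Given a Boolean combination $\varphi(x,y)$ of linear inequalities with rational coefficients, let $\C(\varphi)$ be the class of all finite induced subgraphs of the graph that it defines. Each of the four results above solves one instance of the following problem.

\begin{problem}
Decide, given $\varphi$, whether $\C(\varphi)$ is $\chi$-bounded.
\end{problem}

Adenwalla, Braunfeld, Hons, Sylvester and Zamaraev \cite{ABHSZ} recently solved it for all formulas built from equalities $x_i=y_j$ alone. They call the resulting classes \emph{full set-defined}, and they decide $\chi$-boundedness by a reduction to systems of tropical inequalities. They also prove a dichotomy: a full set-defined class is either polynomially $\chi$-bounded or, for some $r\geq 2$, contains the shift graph $\Sh_r(N)$ for every $N$.

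To our knowledge it was open whether there is such an algorithm for semilinear formulas. We show that there is none, even in a fixed dimension.

\begin{theorem*}
Let $W\subseteq\N$ be recursively enumerable. There are $t\in\N$ and a computable sequence of semilinear formulas $\varphi_n$ in dimension $12$ such that:
\begin{enumerate}
\item if $n\in W$ then there is a constant $C_n$ with $\chi(G)\leq C_n\,\omega(G)^t$ for all $G\in\C(\varphi_n)$;
\item if $n\notin W$ then $\C(\varphi_n)$ contains triangle-free graphs of arbitrarily large chromatic number;
\item for all $n$ and $r\geq 2$, the class $\C(\varphi_n)$ omits $\Sh_r(N)$ for large $N$.
\end{enumerate}
In particular, $\chi$-boundedness and polynomial $\chi$-boundedness of $\C(\varphi)$ are both undecidable. If $W$ is not recursive, then the constants $C_n$ have no computable upper bound.
\end{theorem*}

Corollary \ref{C:main} gives (1), (2) and undecidability. Item (3) comes from Proposition \ref{P:omit}, and the last assertion from Theorem \ref{T:quant}.

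Our graphs have two kinds of edges. The vertices are the arcs of a digraph, and \emph{shift edges} join consecutive arcs. \emph{Conflict edges} can be eliminated by a partition into $\omega^t$ parts. This division parallels the decomposition theorem of \cite{ABHSZ}. Inside one part, the difference between two directed paths is forced to follow the computation of a counter machine. If the machine halts, this bounds the chromatic number. If it does not, we superpose many copies of its computation at different scales and obtain a large chromatic number without conflicts. The simulation of machines by piecewise linear maps is classical, see e.g.\ \cite{KCG}. Superposition introduces errors, so we need a simulation that uses only strict inequalities.

We do not know the answers to the following.
\begin{question}
\begin{enumerate}
\item Is $\chi$-boundedness decidable for formulas that use only the order of $\R$?
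\item Is the set of all $\varphi$ for which $\C(\varphi)$ is $\chi$-bounded recursively enumerable?
\item If $\C(\varphi)$ is $\chi$-bounded, must it be polynomially $\chi$-bounded?
\end{enumerate}
\end{question}

\section{Notation and Preliminaries}
We write $[N]=\{1,\dots,N\}$, and $\|\cdot\|$ is the maximum norm. For $B\subseteq\R^m$ let $\pm B=B\cup(-B)$. Linear forms are homogeneous. The subgraph of $G$ induced on $X$ is $G[X]$.

We speak of the \emph{nodes} and \emph{arcs} of a digraph, and of the vertices and edges of a graph. The chromatic number of a digraph is that of its underlying graph. The length of a directed path is its number of arcs.

\begin{definition}
A \emph{semilinear formula in dimension $m$} is a Boolean combination $\varphi(x,y)$ of linear inequalities with rational coefficients in $x,y\in\R^m$. It defines a graph on $\R^m$, in which distinct $x,y$ are adjacent if $\varphi(x,y)$ or $\varphi(y,x)$ holds. The class $\C(\varphi)$ consists of the graphs isomorphic to a finite induced subgraph of this graph.
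\end{definition}

The \emph{arc graph} $\delta(D)$ of a digraph $D$ has the arcs of $D$ as its vertices, with $(p,q)$ adjacent to $(q,r)$. The next lemma is standard, see \cite{HE72}.

\begin{lemma}\label{L:arc}
If $D$ is a finite non-empty acyclic digraph then $\delta(D)$ is triangle-free and
\[\log_2\chi(D)\leq\chi(\delta(D))\leq\chi(D).\]
\end{lemma}
\begin{proof}
Orient each edge of $\delta(D)$ from $(p,q)$ to $(q,r)$. A cyclically oriented triangle would give a directed cycle in $D$. In a triangle with $e\to f\to g$ and $e\to g$, both ends of $f$ would equal the tail of $g$, so $f$ would be a loop.

A proper coloring of $D$ gives one of $\delta(D)$, by assigning to each arc the color of its tail. Conversely, given a proper coloring of $\delta(D)$, assign to each node the set of colors of the arcs leaving it. The color of an arc $(p,q)$ belongs to the set of $p$ but not to the set of $q$.
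\end{proof}

\begin{example}[Shift Graph]\label{E:shift}
The vertices of $\Sh_r(N)$ are the increasing $r$-tuples from $[N]$. Whenever $a_0<\dots<a_r$ we write $(a_0,\dots,a_{r-1})\to(a_1,\dots,a_r)$ and join these two tuples by an edge. For $r\geq2$ this is the arc graph of the acyclic digraph formed by the increasing $(r-1)$-tuples under $\to$. Hence it is triangle-free.
\end{example}

We will remove conflict edges by covering them with comparability graphs. A more general decomposition of this kind is used in \cite{Tom}.

\begin{lemma}\label{L:cones}
Let $S=-S\subseteq\R^m\setminus\{0\}$, and assume that membership in $S$ depends only on the signs of $r$ linear forms. Let $X\subseteq\R^m$ be finite, and join $x,x'\in X$ if $x-x'\in S$. If this graph has no clique of size greater than $k\geq1$, then its chromatic number is at most $k^{3^r}$.
\end{lemma}
\begin{proof}
Prescribing the sign ($+$, $-$ or $0$) of each form splits $S$ into at most $3^r$ cells. Each cell $B$ is closed under addition and does not contain $0$. Thus $x'-x\in B$ defines a strict partial order $x<_Bx'$, whose chains are cliques. Let $h_B(x)\in[k]$ be the largest size of a $<_B$-chain in $X$ with top element $x$. If $x'-x\in B$ then $h_B(x)<h_B(x')$. So $x\mapsto(h_B(x))_B$ is a proper coloring.
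\end{proof}

\section{Graphs From Cone Systems}
In this section we associate a semilinear graph with a transition system, and show that $\chi$-boundedness is equivalent to a bound on the length of the runs of the system.

\subsection{The Construction}
By an \emph{open cone} we mean a finite union of sets, each defined by finitely many strict inequalities $\ell(z)>0$, where the $\ell$ are linear forms with rational coefficients. It need not be convex.

\begin{definition}\label{D:system}
A \emph{cone system} in $\R^d$ is a triple $\Sigma=(I,A,T)$ of open cones $I,A\subseteq\R^d$ and $T\subseteq\R^d\times\R^d$ such that
\begin{enumerate}
\item $I\subseteq A$ and $T\subseteq A\times A$;
\item $A\cap(-A)=\emptyset$;
\item some non-zero vector $y$ lies outside the closure of $\pm A$.
\end{enumerate}
A \emph{run of length $k$} is a sequence $z_0,\dots,z_k$ with $z_0\in I$ and $(z_j,z_{j+1})\in T$ for all $j<k$. If $r$ linear forms in total are used to describe $I$, $A$ and $T$, we set $t(\Sigma)=3^{r+2}$.
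\end{definition}

All terms of a run lie in $A$. By (2) they are non-zero.

Write a point $p\in\R\times\R^d$ as $p=(c(p),v(p))$, and call the number $c(p)$ its \emph{label}. A pair of such points $(p,q)$ is \emph{ascending} if $c(p)<c(q)$.

\begin{definition}\label{D:graph}
The vertices of $G_\Sigma$ are all pairs $(p,q)\in(\R\times\R^d)^2$. Let $(p,q)$ and $(p',q')$ be distinct vertices, and put
\[z=v(p)-v(p'),\qquad z^+=v(q)-v(q').\]
The two vertices are adjacent if at least one of the following holds:
\begin{itemize}
\item[(S)] both are ascending, and $q=p'$ or $q'=p$;
\item[(C1)] $c(p)\neq c(p')$ and $z\notin\pm I$;
\item[(C2)] $c(q)=c(q')$, $z\in\pm A$ and $(z,z^+)\notin\pm T$.
\end{itemize}
Edges given by (S) are \emph{shift edges}, and those given by (C1) or (C2) are \emph{conflict edges}. A set of vertices is \emph{conflict-free} if it spans no conflict edge. Let $\C_\Sigma$ be the class of finite induced subgraphs of $G_\Sigma$, up to isomorphism.
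\end{definition}

Thus $\C_\Sigma=\C(\varphi)$ for a semilinear formula $\varphi$ in dimension $2d+2$, which can be computed from a description of $\Sigma$.

\begin{lemma}\label{L:partition}
Every finite set $X$ of vertices of $G_\Sigma$ can be partitioned into at most $\omega(G_\Sigma[X])^{t(\Sigma)}$ conflict-free sets.
\end{lemma}
\begin{proof}
Conditions (C1) and (C2) depend only on the difference of the two vertices. They are invariant under negating this difference, and they fail when it is zero. They are determined by the signs of $c(p)-c(p')$, of $c(q)-c(q')$ and of the forms describing $I,A,T$. Now apply Lemma \ref{L:cones}.
\end{proof}

\subsection{Coloring Conflict-Free Sets}
For a finite set $X$ of vertices of $G_\Sigma$, let $D_X$ be the digraph whose arcs are the ascending pairs in $X$ and whose nodes are their ends. Labels increase along arcs, so $D_X$ is acyclic. If $X$ is conflict-free then $G_\Sigma[X]$ consists of $\delta(D_X)$ and possibly some further isolated vertices.

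\begin{lemma}\label{L:paths}
Let $X$ be finite and conflict-free, and let $p_0,\dots,p_k$ and $p'_0,\dots,p'_k$ be directed paths in $D_X$, where $k\geq1$.
\begin{enumerate}
\item If $c(p_0)\neq c(p'_0)$ and $c(p_j)=c(p'_j)$ for $1\leq j\leq k$, then $\Sigma$ has a run of length $k$ and $p_k\neq p'_k$.
\item If $p_k=p'_k$ then $c(p_j)=c(p'_j)$ for all $j\leq k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $z_j=v(p_j)-v(p'_j)$. The vertices $(p_0,p_1)$ and $(p'_0,p'_1)$ are distinct and do not satisfy (C1), so $z_0\in\pm I$. Exchanging the paths if necessary, we may assume that $z_0\in I\subseteq A$.

Suppose that $j<k$ and $z_j\in A$. Then $z_j\neq0$, so $(p_j,p_{j+1})$ and $(p'_j,p'_{j+1})$ are distinct vertices. They do not satisfy (C2), so $(z_j,z_{j+1})\in\pm T$. Since $-T\subseteq(-A)\times(-A)$ and $z_j\notin -A$, we get $(z_j,z_{j+1})\in T$, and hence $z_{j+1}\in A$. By induction $z_0,\dots,z_k$ is a run. In particular $z_k\neq0$.

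(2) Otherwise, let $j<k$ be the last index at which the labels differ. Applying (1) to the subpaths starting at $p_j$ and $p'_j$ gives $p_k\neq p'_k$.
\end{proof}

\begin{proposition}\label{P:upper}
Let $K\geq1$ and assume that $\Sigma$ has no run of length $K$. Then every $G\in\C_\Sigma$ satisfies
\[\chi(G)\leq(K+2)\,\omega(G)^{t(\Sigma)}.\]
\end{proposition}
\begin{proof}
By Lemmas \ref{L:arc} and \ref{L:partition}, it is enough to prove that $\chi(D_X)\leq K+2$ for every finite conflict-free $X$.

Let the \emph{depth} of a node be the greatest length of a directed path ending at it. Depth strictly increases along arcs, so the nodes of depth less than $K$ are properly colored by their depths. Call the other nodes \emph{deep}. We color them with two further colors.

For a deep node $p$, choose a directed path $p_0,\dots,p_K=p$ and set
\[\sigma(p)=(c(p_1),\dots,c(p_K)),\qquad \tau(p)=(c(p_0),\dots,c(p_{K-1})).\]
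By Lemma \ref{L:paths}(2), these tuples do not depend on the chosen path. If $\sigma(p)=\sigma(p')$ then $\tau(p)=\tau(p')$, since otherwise Lemma \ref{L:paths}(1) would give a run of length $K$. Hence there is a function $F$, defined on the range of $\sigma$, with $F(\sigma(p))=\tau(p)$.

The last entry of $F(s)$ is always smaller than the last entry of $s$. It follows that the graph with edges $\{s,F(s)\}$ is a forest. Indeed, on a cycle, both neighbors of a tuple $s$ with maximal last entry would have to equal $F(s)$.

Let $(p,q)$ be an arc between deep nodes. Computing $\tau(q)$ from a path whose last arc is $(p,q)$ gives $\sigma(p)=\tau(q)=F(\sigma(q))$. So $\sigma$ maps the graph induced on the deep nodes homomorphically to a forest, and two colors suffice.
\end{proof}

\subsection{Embedding a Prefix Graph}
By Lemma \ref{L:paths}(2), the label sequences of two paths ending at the same node of $D_X$, read backwards, agree as far as both are defined. The next digraph has this property and still has large chromatic number.

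\begin{definition}
Let $K,N\geq1$. The nodes of the \emph{prefix digraph} $P_K(N)$ are the strictly decreasing sequences $s=(s_0,\dots,s_\ell)$ from $[N]$ with $0\leq\ell\leq K$. There is an arc from $(s_0,\dots,s_\ell)$ to $(t_0,\dots,t_m)$ if $\ell<m$ and $s_j=t_{j+1}$ for all $j\leq\ell$.
\end{definition}

The first entry increases along arcs, so $P_K(N)$ is acyclic.

\begin{lemma}\label{L:prefix}
For every $K\geq1$ there is $N$ with $\chi(P_K(N))\geq K+1$.
\end{lemma}
\begin{proof}
Let $N$ be large and color the nodes with $K$ colors. Applying Ramsey's theorem once for each length, we find $H\subseteq[N]$ of size $K+1$ such that the color of a sequence from $H$ depends only on its length. Two lengths $\ell+1<m+1\leq K+1$ receive the same color. Choose $t_0>\dots>t_m$ in $H$. The arc from $(t_1,\dots,t_{\ell+1})$ to $(t_0,\dots,t_m)$ is monochromatic.
\end{proof}

\begin{proposition}\label{P:lower}
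If $\Sigma$ has a run of length $K\geq1$, then $\delta(P_K(N))\in\C_\Sigma$ for every $N$. Consequently, $\C_\Sigma$ contains a triangle-free graph of chromatic number at least $\log_2(K+1)$.
\end{proposition}
\begin{proof}
Let $z_0,\dots,z_K$ be a run, and let $y$ be as in Definition \ref{D:system}(3). Let $M$ be a large number. For a node $s=(s_0,\dots,s_\ell)$ of $P_K(N)$ define
\[v_s=\sum_{j=0}^{\ell}M^{2s_j}z_j+M^{2s_\ell-1}y,\qquad \pi(s)=(s_0,v_s)\in\R\times\R^d.\]
Say that $s$ and $s'$ \emph{split at $j$} if $s_j$ and $s'_j$ are both defined and are different, while $s_i=s'_i$ for $i<j$. If two distinct nodes do not split, then one is a proper initial segment of the other. In what follows, $O(1/M)$ is a vector whose norm is at most $1/M$ times a constant depending only on the run and on $y$.

\begin{claim}
\begin{enumerate}
\item[(a)] If $s,s'$ split at $j$ and $a=s_j>s'_j$, then
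\[v_s-v_{s'}=M^{2a}\bigl(z_j+O(1/M)\bigr).\]
\item[(b)] If $s$ is a proper initial segment of $s'$ and $a$ is the last entry of $s$, then
\[v_s-v_{s'}=M^{2a-1}\bigl(y+O(1/M)\bigr).\]
\end{enumerate}
\end{claim}
\begin{claimproof}
(a) The summands with index less than $j$ cancel. The entries $s_i$ with $i>j$ and $s'_i$ with $i\geq j$ are at most $a-1$. The last entries of both sequences are at most $a$. So every remaining term other than $M^{2a}z_j$ has exponent at most $2a-1$.

(b) All summands $M^{2s_j}z_j$ of $v_s$ cancel, and $M^{2a-1}y$ remains. The additional entries of $s'$, including its last one, are at most $a-1$. So the remaining terms of $v_{s'}$ have exponent at most $2a-2$.
\end{claimproof}

The sets $I$, $A$ and $T$ are open and invariant under multiplication by positive numbers, and $y$ has a neighborhood disjoint from $\pm A\cup\{0\}$. Thus, for large $M$, any two distinct nodes $s,s'$ satisfy $v_s\neq v_{s'}$ and
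\begin{equation}\label{Eq:split}
v_s-v_{s'}\in\pm A\iff s\text{ and }s'\text{ split}.
\end{equation}
In particular $\pi$ is injective. Let
\[X=\{(\pi(s),\pi(t)):(s,t)\text{ is an arc of }P_K(N)\}.\]
These pairs are ascending, since $s_0=t_1<t_0$. So the shift edges on $X$ form a copy of $\delta(P_K(N))$. It remains to check that $X$ is conflict-free for large $M$. Let $(s,t)$ and $(s',t')$ be distinct arcs.

Condition (C1): if $s_0\neq s'_0$ then $s,s'$ split at $0$. As $z_0\in I$, part (a) of the claim gives $v_s-v_{s'}\in\pm I$. So (C1) fails.

Condition (C2): assume that $t_0=t'_0$ and $v_s-v_{s'}\in\pm A$. By \eqref{Eq:split}, $s$ and $s'$ split at some $j$, say with $a=s_j>s'_j$. For $i\leq j$ we have $t_{i+1}=s_i$ and $t'_{i+1}=s'_i$. Hence $j+1\leq K$, and $t,t'$ split at $j+1$ with $t_{j+1}=a>t'_{j+1}$. Applying (a) to both pairs,
\[(v_s-v_{s'},\,v_t-v_{t'})=M^{2a}\bigl((z_j,z_{j+1})+O(1/M)\bigr)\in T.\]
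So (C2) fails as well.

The last assertion follows from Lemmas \ref{L:arc} and \ref{L:prefix}.
\end{proof}

An initial segment of a run is a run, so Propositions \ref{P:upper} and \ref{P:lower} together give the following.

\begin{theorem}\label{T:criterion}
Let $\Sigma$ be a cone system. If the lengths of its runs are bounded, then there is $C$ such that $\chi(G)\leq C\,\omega(G)^{t(\Sigma)}$ for all $G\in\C_\Sigma$. Otherwise, $\C_\Sigma$ contains triangle-free graphs of arbitrarily large chromatic number.
\end{theorem}

\section{Counter Machines}
We now construct cone systems whose runs have the same lengths as the partial computations of a given machine.

A \emph{two-counter machine} has states $0,\dots,L$, where $L\geq1$. A \emph{configuration} is a vector $\gamma=(\gamma(0),\gamma(1),\gamma(2))$ consisting of a state and two non-negative integers, the counters. State $0$ is the halting state. Every other state $i$ carries one instruction, of one of the following two kinds, where $r\in\{1,2\}$:
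\begin{itemize}
\item increase counter $r$ by $1$ and go to state $i'$;
\item if counter $r$ is zero go to state $i'$, and otherwise decrease it by $1$ and go to state $i''$.
\end{itemize}

\begin{fact}\cite[Chapter 14]{Min}\label{F:minsky}
For every recursively enumerable $W\subseteq\N$ there is a two-counter machine which, started in the configuration $(1,2^n,0)$, halts if and only if $n\in W$.
\end{fact}

We view an instruction of the first kind as one \emph{transition}, and an instruction of the second kind as two. A transition $\rho$ has a source state $i_\rho\in\{1,\dots,L\}$ and an increment $\Delta_\rho\in\mathbb{Z}^3$ with $\|\Delta_\rho\|\leq L$. It may also have a test, either $\gamma(r)=0$ or $\gamma(r)>0$. It \emph{applies} to $\gamma$ if $\gamma(0)=i_\rho$ and its test, if any, holds. The next configuration is then $\gamma+\Delta_\rho$. Exactly one transition applies to each non-halting configuration, and none applies to a halting one.

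Fix a machine and an initial configuration $\gamma_0$, and put $h=\max\{L,\|\gamma_0\|\}$. Write the points of $\R^5$ as $z=(e,u,w)$ with $e,u\in\R$ and $w=(w(0),w(1),w(2))\in\R^3$. The ratio $w/u$ will approximate the configuration. The coordinate $e$ bounds the error allowed in the next step, and we force it to decay geometrically.

\begin{definition}\label{D:simulation}
Let
\begin{align*}
A&=\{(e,u,w):0<e<u\},\\
I&=\{(e,u,w):0<100he<u,\ \|w-u\gamma_0\|<e\}.
\end{align*}
For a transition $\rho$, let $T_\rho$ consist of the pairs $((e,u,w),(e',u',w'))\in A\times A$ such that
\begin{enumerate}
\item $e'<e/2$, $\ |u'-u|<e$ and $\|w'-w-u\Delta_\rho\|<e$;
\item $|w(0)-i_\rho u|<u/2$;
\item $w(r)<u/2$ if $\rho$ has the test $\gamma(r)=0$, and $w(r)>u/2$ if $\rho$ has the test $\gamma(r)>0$.
\end{enumerate}
Put $T=\bigcup_\rho T_\rho$ and $\Sigma(\gamma_0)=(I,A,T)$.
\end{definition}

Each of these conditions is a conjunction of strict homogeneous linear inequalities with rational coefficients. Items (1) and (2) of Definition \ref{D:system} clearly hold. On the closure of $\pm A$ we have $|e|\leq|u|$, so item (3) holds with $y=(1,0,0,0,0)$. Thus $\Sigma(\gamma_0)$ is a cone system in $\R^5$. The number of inequalities in its description depends on the machine but not on $\gamma_0$.

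\begin{proposition}\label{P:simulation}
The system $\Sigma(\gamma_0)$ has a run of length $k$ if and only if the machine, started in $\gamma_0$, makes at least $k$ steps.
\end{proposition}
\begin{proof}
If $\gamma_0,\dots,\gamma_k$ are successive configurations of the machine, then the vectors
\[z_j=\left(\frac{4^{-j}}{200h},\,1,\,\gamma_j\right),\qquad 0\leq j\leq k,\]
form a run.

Conversely, let $z_j=(e_j,u_j,w_j)$, $j\leq k$, be a run. For $j<k$ choose a transition $\rho_j$ with $(z_j,z_{j+1})\in T_{\rho_j}$, and write $\Delta_j=\Delta_{\rho_j}$. We measure everything in terms of $U=u_k$. By Definition \ref{D:simulation}(1), for every $j\leq k$,
\begin{equation}\label{Eq:errors}
\sum_{l=j}^k e_l<2e_j\qquad\text{and}\qquad |u_j-U|<2e_j\leq2e_0.
\end{equation}
Since $z_0\in I$, it follows that $U>u_0-2e_0>98he_0$.

We show by induction on $j<k$ that the machine uses $\rho_j$ in its $(j+1)$-st step. Assume that it has used $\rho_0,\dots,\rho_{j-1}$, so that its configuration is $\gamma_j=\gamma_0+\sum_{l<j}\Delta_l$. Then
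\begin{align*}
w_j-U\gamma_j={}&(w_0-u_0\gamma_0)+(u_0-U)\gamma_0\\
&+\sum_{l<j}\bigl((w_{l+1}-w_l-u_l\Delta_l)+(u_l-U)\Delta_l\bigr).
\end{align*}
By \eqref{Eq:errors},
\begin{equation}\label{Eq:tracking}
\|w_j-U\gamma_j\|<(1+2h)e_0+\sum_{l<j}(1+2h)e_l\leq 3(1+2h)e_0\leq9he_0.
\end{equation}

Let $i$ be the source state of $\rho_j$. By Definition \ref{D:simulation}(2), \eqref{Eq:errors} and \eqref{Eq:tracking},
\begin{align*}
U|i-\gamma_j(0)|&\leq i|U-u_j|+|iu_j-w_j(0)|+|w_j(0)-U\gamma_j(0)|\\
&<2he_0+(U/2+e_0)+9he_0<U.
\end{align*}
As $i$ and $\gamma_j(0)$ are integers, they are equal.

If $\rho_j$ has the test $\gamma(r)=0$, then $w_j(r)<u_j/2<U/2+e_0$. By \eqref{Eq:tracking}, $U\gamma_j(r)<U/2+10he_0<U$, so $\gamma_j(r)=0$. If $\rho_j$ has the test $\gamma(r)>0$, then $w_j(r)>U/2-e_0$, and so $U\gamma_j(r)>U/2-10he_0>0$. In every case $\rho_j$ applies to $\gamma_j$, which completes the induction.
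\end{proof}

\begin{corollary}\label{C:main}
Let $W\subseteq\N$ be recursively enumerable. There are $t\in\N$ and a computable sequence of semilinear formulas $\varphi_n$ in dimension $12$ such that
\begin{itemize}
\item if $n\in W$, there is $C_n$ with $\chi(G)\leq C_n\,\omega(G)^t$ for all $G\in\C(\varphi_n)$;
\item if $n\notin W$, then $\C(\varphi_n)$ contains triangle-free graphs of arbitrarily large chromatic number.
\end{itemize}
Consequently, no algorithm decides whether $\C(\varphi)$ is $\chi$-bounded, and none decides whether it is polynomially $\chi$-bounded.
\end{corollary}
\begin{proof}
Take a machine for $W$ as in Fact \ref{F:minsky}, and let $\Sigma_n=\Sigma((1,2^n,0))$. Let $\varphi_n$ be the formula defining $G_{\Sigma_n}$. It has dimension $2\cdot5+2=12$ and is computable from $n$, and $t=t(\Sigma_n)$ does not depend on $n$. By Proposition \ref{P:simulation}, the runs of $\Sigma_n$ have bounded length exactly when $n\in W$. Now apply Theorem \ref{T:criterion}. For the last assertion, take $W$ to be non-recursive.
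\end{proof}

\begin{remark}
Linear inequalities are polynomial inequalities, so both problems are also undecidable for semialgebraic graphs.
\end{remark}

\section{Omitting the Shift Graphs}
Here we show that the classes $\C_\Sigma$ never contain the obstructions that govern the set-defined case. So whenever $\Sigma$ has arbitrarily long runs, $\C_\Sigma$ satisfies neither alternative of the dichotomy of \cite{ABHSZ}.

\begin{proposition}\label{P:omit}
For every cone system $\Sigma$ and every $r\geq2$, we have $\Sh_r(N)\notin\C_\Sigma$ for all large $N$.
\end{proposition}
\begin{proof}
Suppose that $N$ is large and that $a\mapsto(p_a,q_a)$ embeds $\Sh_r(N)$ into $G_\Sigma$ as an induced subgraph. The image is triangle-free by Example \ref{E:shift}. By Lemma \ref{L:partition} it is a union of at most $2^{t(\Sigma)}$ conflict-free sets. Ramsey's theorem gives a large subset of $[N]$ all of whose increasing $r$-tuples are mapped into one conflict-free set $X$.

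If $a\to b$ are two such tuples, their images are joined by a shift edge. So both images are ascending, and $q_a=p_b$ or $q_b=p_a$. Applying Ramsey's theorem again, now to $(r+1)$-subsets, we get a set $H$ of size $2r+1$ on which the same alternative always holds. Reversing the order of $H$ exchanges the two alternatives. We may therefore identify $H$ with $[2r+1]$ so that $a\to b$ implies $q_a=p_b$. Then $(p_a,p_b)$ is an arc of $D_X$ whenever $a\to b$.

Let
\[a=(1,\dots,r),\qquad b=(2,\dots,r+1),\qquad g=(r+2,\dots,2r+1).\]
Shifting in the entries of $g$ one at a time leads from each of $a$ and $b$ to $g$ in $r$ steps. Hence $D_X$ has directed paths of length $r$ from $p_a$ to $p_g$ and from $p_b$ to $p_g$. By Lemma \ref{L:paths}(2), $c(p_a)=c(p_b)$. But $a\to b$, so $c(p_a)<c(p_b)$, a contradiction.
\end{proof}

\section{Quantitative Bounds}
Finally, we estimate the chromatic number in the $\chi$-bounded case. Keep the notation of Corollary \ref{C:main} and its proof. For $n\in W$, let $K_n\geq1$ be the number of steps that the machine makes from $(1,2^n,0)$, and let $\beta_n$ be the largest chromatic number of a triangle-free graph in $\C(\varphi_n)$.

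\begin{theorem}\label{T:quant}
For every $n\in W$,
\[\log_2(K_n+1)\leq\beta_n\leq2^t(K_n+3).\]
If $W$ is not recursive, then no computable $f:\N\to\N$ satisfies $\beta_n\leq f(n)$ for all $n\in W$. The same holds with $\beta_n$ replaced by any choice of the constants $C_n$ in Corollary \ref{C:main}.
\end{theorem}
\begin{proof}
By Proposition \ref{P:simulation}, $\Sigma_n$ has a run of length $K_n$ and none of length $K_n+1$. The two inequalities follow from Propositions \ref{P:lower} and \ref{P:upper}.

If $f$ were a computable bound, then $K_n<2^{f(n)}$ for all $n\in W$. We could then decide whether $n\in W$ by running the machine for $2^{f(n)}$ steps. The last assertion follows since $\beta_n\leq2^tC_n$.
\end{proof}

\end{document}
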